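# The exact limits of distribution-free conditional inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize what can be guaranteed about the conditional law of $Y$ given $X$ when nothing is assumed about how that law depends on $X$. For continuous covariates and any bounded loss, every valid guarantee follows from a bound on the marginal mean of one score $f(X,Y)$. For discrete covariates, scores are replaced by polynomials whose degree is the order of the ties in the sample. This gives the exact optimal size of confidence sets for every conditional parameter. For means and quantiles, one procedure, valid in finite samples, attains the optimum asymptotically without knowing the distribution.

Two consequences follow. The factor of two in the conditional median intervals of Medarametla and Candès can be improved only by returning empty sets. With $n^\gamma$ unknown support points, the optimal length is a step function of $\gamma$ that can have infinitely many jumps, and the exponent at which it reaches zero can depend on the confidence level.

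## 1. Introduction

Given $n$ i.i.d. observations from $P$, we want a statement about the conditional law $P_x$ of $Y$ at a new covariate $x=X_{n+1}$. The statement must hold with probability $1-\alpha$ for every $P$.

**Previous results.** To my knowledge, the strongest results are the following; see also [1, Ch. 11].

- *Median.* Medarametla and Candès [12] show that median coverage $1-\alpha$ forces predictive coverage $1-\alpha$ when $P_X$ is nonatomic. They also show that intervals with predictive coverage $1-\alpha/2$ suffice. They ask whether a better procedure lies in this gap.
- *Binary response.* Barber [4] finds the exact optimal length for $P(Y=1\mid X)$ when $P_X$ is nonatomic.
- *Discrete covariates.* For a bounded mean and effective support size $M$, Lee and Barber [11] prove a length bound of order $\min(1,M^{1/4}n^{-1/2})$. They match it up to constants for nearly uniform designs, given a list of the support and an accurate guess of the mean.

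Conformal prediction is known to be universal for marginal prediction under exchangeability [15, 16]. That result concerns the observable $Y_{n+1}$, not its conditional law.

**What is new.** Theorem 1 is a completeness theorem for arbitrary guarantees about the conditional law. Theorem 2 gives the exact optimal cost for continuous and discrete designs, and a procedure attaining it. Theorem 3 closes the gap in [12]. Theorem 4 computes the phase diagram when the support is unknown. It shows that the threshold $M=n^2$ of [11] depends on being told the support.

**Sources of technique.** Resampling from a large finite population comes from [4, 12, 16]. Duality through capacitability follows Kellerer [9]; here it avoids the finitely additive measures needed in general testing duality [10]. Poissonization, moment matching and collision counts come from property testing [6, 13]. Paired responses are used to build intervals in [8, 11], and moment constraints are used to bound average coverage in [2].

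## 2. Setting and results

Let $\mathcal X,\mathcal Y$ be standard Borel spaces. Let $\mathcal Q$ be a Borel set of laws on $\mathcal Y$, by default all laws. Call $P$ *admissible* if $P_x\in\mathcal Q$ for $P_X$-almost every $x$. We write $\mu f=\int f\,d\mu$, and $\|\cdot\|$ is the total variation norm.

An action $a$ has a loss $\ell(a,Q)\in[0,1]$ when the conditional law is $Q$, and a cost $c(a)\in[0,1]$. Some *safe* action has loss identically zero.

A *procedure* $\hat A_n(x)$ chooses an action from $x$, the sample $D$ and a uniform seed $\xi$. Its loss and cost are assumed jointly Borel in $(D,\xi,x,Q)$. For set-valued procedures, membership is assumed jointly Borel. Fix $\alpha\in(0,1)$. A procedure is **valid** if
$$\mathbb E\,\ell\big(\hat A_n(X_{n+1}),P_{X_{n+1}}\big)\le\alpha\quad\text{for every admissible }P.$$

This framework includes:

- Confidence sets for any Borel parameter $\theta$. Take $\ell(C,Q)=1\{\theta(Q)\notin C\}$ and $c(C)=\nu(C)$ for a probability measure $\nu$.
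- Prediction sets with conditional coverage at most covariate values. Take $\ell(C,Q)=1\{Q(C)<1-\beta\}$.
- Restrictions on the noise, and repeated labels as in [8], through the choice of $\mathcal Q$.

### Certificates

A *rule* $\kappa$ is a procedure that ignores the sample. Put $G_\kappa(x,Q)=\mathbb E_\xi\,\ell(\kappa(x),Q)$. A **certificate of degree $k$** for $\kappa$ is a function
$$F(x,w,Q)=\sum_{j=1}^k w^{j-1}\int f_j(x,y_1,\dots,y_j)\,dQ^{\otimes j}, \tag{1}$$
with bounded Borel $f_j$ of any sign, such that
$$F(x,w,Q)\ge G_\kappa(x,Q)\quad\text{for all }x\in\mathcal X,\ w\ge0,\ Q\in\mathcal Q.$$
Write $p(x)=P_X\{x\}$. For every admissible $P$ and every $L>0$,
$$\operatorname{risk}_P(\kappa):=\int G_\kappa(x,P_x)\,dP_X\le\int F(x,Lp(x),P_x)\,dP_X. \tag{2}$$
The first term of the certificate contributes an ordinary marginal mean. The $j$th term can be estimated from $j$-fold ties among the covariates. Our main results say that inequality (2) accounts for all that valid procedures can achieve.

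**Theorem 1 (completeness).** *Let $\hat A_n$ be valid, for any $n$. Let $P$ be admissible with $P_X$ nonatomic. For every $\varepsilon>0$ there is a bounded Borel $f$ with $Pf\le\alpha+\varepsilon$ and*
$$\mathbb E_{D\sim P^n,\,\xi}\ \ell(\hat A_n(x),Q)\le\int f(x,y)\,Q(dy)\quad\text{for all }x\in\mathcal X,\ Q\in\mathcal Q.$$

Particular choices of $Q$ recover known impossibility results. For the median, $Q=\delta_y$ gives the predictive coverage bound of [12]. For an unbounded mean, $Q=(1-\eta)\delta_y+\eta\delta_{y'}$ with $\eta\to0$ gives the conditional form of the Bahadur–Savage theorem [3, 11].

### The optimal cost

Validity is always required for all admissible $P$. We evaluate cost under two kinds of design.

**Continuous design.** Here $P$ is fixed and admissible, and $P_X$ is nonatomic. Let $\Pi$ be the law of $(x,P_x)$ for $x\sim P_X$.

**Discrete design.** Let $\Pi$ be a law on $\mathcal X\times\mathcal Q$ with nonatomic first marginal. Let $\pi$ be a law on $(0,\infty)$ with mean one and all moments finite. Draw $M=M_n\to\infty$ independent units, with $(x_i,Q_i)\sim\Pi$ and independently $w_i\sim\pi$. Then sample from
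$$P=\sum_i w_i\,\delta_{x_i}\otimes Q_i\Big/\sum_i w_i. \tag{3}$$
Expected cost is averaged over this population too. This expresses that the support is unknown, since a procedure could have any one fixed support built into it.

Let $(X,Q)\sim\Pi$. Let $W$ be independent with the size-biased law $w\,\pi(dw)$. Put $\operatorname{cost}(\kappa)=\mathbb E\,c(\kappa(X))$, and call $\mathbb E F(X,W,Q)$ the *price* of $F$. Define
$$V_k(\alpha)=\inf\{\operatorname{cost}(\kappa):\ \kappa\text{ has a degree-}k\text{ certificate of price}\le\alpha\}.$$
The value $V_1$ does not involve $W$, and rescaling $W$ does not change $V_k$. Mixing rules shows that $V_k$ is convex, hence continuous, on $(0,\infty)$.

Call a confidence-set problem **regular** if $\mathcal Y$ and the parameter space $\Theta$ are compact metric and
$$\mathcal R=\{(Q,t):Q\text{ is a total-variation limit of laws in }\theta^{-1}(t)\}$$
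is closed, where laws carry the weak topology.

For the default $\mathcal Q$ on $[0,1]$, every weakly continuous parameter is regular. This includes the mean, the variance and trimmed means. Quantiles are also regular. Indeed, if $t$ is a $q$-quantile of $Q$, it is the unique $q$-quantile of $(1-\eta)Q+\eta\delta_t$. So $\mathcal R$ is the closed set $\{Q[0,t]\ge q,\ Q[t,1]\ge1-q\}$.

**Theorem 2 (exact optimal cost).**

(a) *In a continuous design, every valid procedure has expected cost at least $V_1(\alpha)$, for every $n$.*

(b) *In a discrete design with $n^{k+1}/M^k\to0$, every sequence of valid procedures has expected cost at least $V_k(\alpha)-o(1)$.*

(c) *Given $\Pi$ and $\pi$, there is a sequence of valid procedures with expected cost $V_1(\alpha)+o(1)$ in the continuous design. Likewise, there is one with expected cost at most $V_k(\alpha)+o(1)$ in the discrete design whenever $n^k/M^{k-1}\ge\log n$.*

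(d) *For a regular problem, a single sequence of valid procedures satisfies (c) for all $\Pi,\pi,M_n$ and $k$.*

So for $M=n^\gamma$ with $1+\frac1k<\gamma<1+\frac1{k-1}$, the optimal cost converges to $V_k(\alpha)$.

### Explicit solutions

**Theorem 3 (quantiles).** *Let $\mathcal Y$ be $[0,1]$ or $\mathbb R$, with the default $\mathcal Q$. Let $\theta$ be any Borel choice of $q$-quantile, $0<q<1$, and let the cost be Lebesgue measure. In a continuous design, $V_1(\alpha)$ is the infimum of $\mathbb E|I(X)|$ over randomized closed intervals $I(x)$ satisfying*
$$\mathbb P\{I(X)=\emptyset\}+\frac{\mathbb P\{Y<I(X)\}}{q}+\frac{\mathbb P\{Y>I(X)\}}{1-q}\le\alpha. \tag{4}$$
*Here $Y<I$ means that $I$ is nonempty and lies above $Y$, and similarly for $Y>I$. Theorem 2(a) also holds on $\mathbb R$, where the cost is unbounded.*

*In particular, let $P_x=N(\mu(x),\sigma^2)$ and $\alpha\le0.2$. Every valid confidence set for the conditional median has expected length at least $2\sigma z_{1-\alpha/4}$, for every $n$.*

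Without its first term, (4) is the sufficient condition of [12]. So their factor of two can be improved only by sometimes returning the empty set. In the Gaussian case, their Algorithm 1 with a consistent estimate of $\mu$ has limiting length $2\sigma z_{1-\alpha/4}$ in probability, which meets the bound. At $\alpha=0.1$ this length is $3.92\sigma$, whereas the lower bound from [12] is $3.29\sigma$.

For discrete designs, define the Christoffel function of $W$ at zero:
$$\rho_m=\min\{\mathbb E\,\phi(W)^2:\ \phi\text{ a polynomial},\ \deg\phi\le m,\ \phi(0)=1\}.$$

**Theorem 4 (phase diagram).** *Consider a regular problem. Let $\Pi$ come from a continuous design $P^0$ such that $\nu\{t:(P^0_x,t)\in\mathcal R\}=0$ for almost every $x$. Then*
$$V_k(\alpha)=V_1\big(\alpha/\rho_{\lfloor(k-1)/2\rfloor}\big),$$
*where $V_1=0$ on $[1,\infty]$. Hence, if $M=n^{\gamma+o(1)}$, $\gamma>1$ and $1/(2\gamma-2)$ is not an integer, the optimal expected size converges to*
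$$V_1(\alpha/\rho_m),\qquad m=\lfloor1/(2\gamma-2)\rfloor.$$

For example, take the mean or the median on $[0,1]$, with each $P^0_x$ having a positive density. Let $m^*$ be the least $m$ with $\rho_m\le\alpha$. Vanishing length is then possible for $\gamma<\gamma^*$ and impossible for $\gamma>\gamma^*$, where $\gamma^*=1+1/(2m^*)$.

| Weights | $\rho_m$ | Threshold $\gamma^*$ |
|---|---|---|
| Equal | $0$ for $m\ge1$ | $3/2$ |
| Exponential (a uniformly random probability vector) | $\frac{2}{(m+1)(m+2)}$ | $7/6$ at 90%, $11/10$ at 95%, $27/26$ at 99% confidence |
| Lognormal, log-variance $s^2$ | $\prod_{j=1}^m(1-e^{-js^2})$ | no $\gamma>1$ suffices if $\alpha<\rho_\infty$ |

In the last case $\rho_\infty=\lim\rho_m>0$, and for $\alpha<\rho_\infty$ the optimal length jumps at every $\gamma=1+1/(2m)$.

## 3. Duality and the proof of Theorem 1

Every standard Borel space has a compact metrizable topology generating its σ-field. Fix such topologies on $\mathcal X$ and $\mathcal Y$, keeping the given one on $\mathcal Y$ in regular problems. The space $\mathcal P(\mathcal Y)$ of laws is then compact metrizable.

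We use Choquet's theorem [7, III.28]. Suppose a monotone set function on a compact metric space is continuous along increasing sequences of arbitrary sets and along decreasing sequences of compact sets. Then its value on a Borel set is the supremum of its values on compact subsets.

**Lemma 1.** *Let $S,\mathcal Z$ be compact metric spaces. Let $s\mapsto\mu_s$ be a weakly continuous map from $S$ to finite measures on $\mathcal Z$, each of mass at least one. Write $\mu_\Gamma=\int\mu_s\,\Gamma(ds)$. Let $\lambda\ne0$ be a finite measure on $\mathcal Z$, and let $G:S_0\to[0,1]$ be Borel on a Borel set $S_0\subseteq S$.*

*Suppose $a\ge0$, $\delta>0$, and $\Gamma G\le a$ for every finite measure $\Gamma$ on $S_0$ with $\|\mu_\Gamma-\lambda\|\le\delta$. Then for every $a'>a$ there is a bounded Borel $f$ with $\lambda f\le a'$ and $\mu_sf\ge G(s)$ for all $s\in S_0$.*

*Proof.* Put $b=\lambda(\mathcal Z)$ and $K=b/\delta$. For $A\subseteq S\times[0,1]$ define the monotone set function
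$$\operatorname{cap}(A)=\inf\{\lambda f+br:\ f\text{ Borel},\ |f|\le K,\ r\ge0,\ \mu_sf+r\ge t\ \text{ for all }(s,t)\in A\}.$$

*Increasing sequences.* Let $A_i\uparrow A$, and choose $(f_i,r_i)$ within $1/i$ of optimal for $A_i$. The $r_i$ are bounded. Pass to a subsequence on which $r_i\to r$ and $f_i$ converges weakly in $L^2(\lambda)$. By Mazur's lemma, some convex combinations $\tilde f_i$ of $f_i,f_{i+1},\dots$ converge $\lambda$-almost everywhere to the weak limit.

Define $f=\limsup\tilde f_i$ everywhere. For $(s,t)\in A$, the reverse Fatou lemma gives $\mu_sf\ge\limsup\mu_s\tilde f_i\ge t-r$. Also $\lambda f+br=\lim\operatorname{cap}(A_i)$. Hence $\operatorname{cap}(A_i)\uparrow\operatorname{cap}(A)$.

*Compact sets.* For compact $A$ we claim
$$\operatorname{cap}(A)=\max\Big\{\int t\,d\Gamma-K\|\mu_\Gamma-\lambda\|:\ \Gamma\ge0\text{ on }A,\ \Gamma(A)\le b\Big\}. \tag{5}$$
Integrating the constraint against $\Gamma$ gives "$\ge$". For "$\le$", restrict to continuous $f$ with $|f|\le K$ and apply the minimax theorem to $\lambda f+\int(t-\mu_sf)\,d\Gamma$. This function is affine and continuous in each argument, and $\Gamma$ ranges over a weakly compact convex set.

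The objective in (5) is weakly upper semicontinuous. If compact sets $A_i$ decrease to $A$, any weak limit point of their maximizers is supported on $A$. Thus $\operatorname{cap}(A_i)\downarrow\operatorname{cap}(A)$.

*Conclusion.* Let $A$ be the graph of $G$. On a compact subset of $A$, the objective in (5) is at most $a$ if $\|\mu_\Gamma-\lambda\|\le\delta$. Otherwise it is at most $b-K\delta=0$. Choquet's theorem gives $\operatorname{cap}(A)\le a$. Take a feasible $(f,r)$ with $\lambda f+br\le a'$. Since each $\mu_s$ has mass at least one, $f+r$ has the required properties. ∎

*Proof of Theorem 1.* Let $G(x,Q)$ be the expected loss in the statement. Take $S=\mathcal X\times\mathcal P(\mathcal Y)$, $S_0=\mathcal X\times\mathcal Q$, $\mu_{x,Q}=\delta_x\otimes Q$ and $\lambda=P$.

Suppose $\|\mu_\Gamma-P\|\le\delta<1/4$. The atoms of the $x$-marginal of $\Gamma$ have total mass at most $\delta$. Delete them and normalize. This gives a probability measure $\Gamma'$ with $\|\Gamma'-\Gamma\|\le3\delta$ and $\|\mu_{\Gamma'}-P\|\le4\delta$.

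Draw $(x_i,Q_i)_{i\le N}$ independently from $\Gamma'$. The $x_i$ are almost surely distinct. So $N^{-1}\sum_i\delta_{x_i}\otimes Q_i$ is admissible and has conditional law $Q_i$ at $x_i$. Apply validity to this distribution and average over the draw.

As $N\to\infty$, the $n+1$ sampled indices are distinct with probability tending to one. Given that event, the sample has law $\mu_{\Gamma'}^{\otimes n}$, and the test pair $(x,Q)$ is independent of it with law $\Gamma'$. Since $\|\mu_{\Gamma'}^{\otimes n}-P^n\|\le4n\delta$, we obtain
$$\Gamma G\le\alpha+(4n+3)\delta.$$
Choose $\delta$ small and apply Lemma 1. ∎

*Proof of Theorem 2(a).* Run $\hat A_n$ on a synthetic sample from $P^n$ generated from the seed. This is a rule with the same expected cost. By Theorem 1, that cost is at least $V_1(\alpha+\varepsilon)$. Let $\varepsilon\to0$. ∎

## 4. Discrete designs: proof of Theorem 2(b)

The hypothesis implies $\tau:=2n/M\to0$ and $M\tau^{k+1}\to0$.

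**Step 1: reduction to a rule.** Let $\kappa_n$ run $\hat A_n$ on a synthetic sample from an independent copy of the random population. Write $G_n=G_{\kappa_n}$.

The masses $p_i$ in (3) satisfy $n\sum p_i^2\to0$ in probability. So the test unit is absent from the sample with probability $1-o(1)$. When it is absent, its location is an independent draw from the first marginal of $\Pi$. The expected cost of $\hat A_n$ is therefore $\operatorname{cost}(\kappa_n)+o(1)$.

By continuity of $V_k$, it suffices to show that for each $\eta>0$ and all large $n$, the rule $\kappa_n$ has a degree-$k$ certificate of price at most $\alpha+2\eta$.

**Step 2: a certificate for bounded weights.** Fix $B\ge1$ with $\mathbb P(W\le B)>0$. On the disjoint union $\mathcal Z=\bigsqcup_{j=1}^k\mathcal X\times\mathcal Y^j$, define
$$\mu_{x,w,Q}=\bigoplus_{j=1}^k w^{j-1}\delta_x\otimes Q^{\otimes j},\qquad \lambda=\mathbb E\big[e^{-\tau W}\mu_{X,W,Q};\,W\le B\big].$$
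The functions $(x,w,Q)\mapsto\mu_{x,w,Q}f$ are exactly those of the form (1).

*Claim.* There are $\delta_n>0$ such that, uniformly over finite measures $\Gamma$ on $\mathcal X\times[0,B]\times\mathcal Q$ with $\|\mu_\Gamma-\lambda\|\le\delta_n$,
$$\Gamma G_n\le\alpha+o(1).$$

To prove this, delete the atoms of the $x$-marginal of $\Gamma$, and replace $w$ by $\max(w,\delta_n)$. For small enough $\delta_n$, this changes $\Gamma G_n$ by at most $n^{-2}$ and leaves $\|\mu_\Gamma-\lambda\|\le n^{-2}$.

Call a unit *light* if $w\le B$. Consider three random populations:

- Population 0 is the actual population of $M$ units.
- Population 1 is a Poisson process of units with intensity $M\,\pi\otimes\Pi$.
- Population 2 is the same Poisson process, except that its light part has intensity $Me^{\tau w}w^{-1}\Gamma$.

Each is almost surely finite with distinct locations. When nonempty, it defines an admissible distribution by (3).

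Let each unit $(x,w,Q)$ emit a Poisson$(\tau w)$ number of independent responses from $Q$. A unit that emits $j\ge1$ responses leaves the *record* $(x,y_1,\dots,y_j)$. The other units are *silent*.

*The three collections of records are within $o(1)$ in total variation.* In populations 0 and 1, the records are i.i.d. with the same law. Their number is Binomial$(M,r)$ in one and Poisson$(Mr)$ in the other, where $r\le\tau$. These two laws differ by at most $r$ on every event [5].

In populations 1 and 2, the records form Poisson processes, and the non-light parts have the same intensity. For $j\le k$, the light records of length $j$ have intensity $M\tau^j/j!$ times the $j$th component of $\lambda$ and of $\mu_\Gamma$, respectively. These intensities differ in total by at most $M\tau n^{-2}=2/n$. Longer light records have total intensity $O(M\tau^{k+1}B^k)=o(1)$ in both populations. Coupling the common part of the intensities proves the assertion.

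*The records produce a sample.* Let $\Sigma$ be the total weight. In population 0, $\Sigma/M\to1$ in $L^1$. The same holds in population 2, because
$$\mathbb E\,\Sigma/M=\int e^{\tau w}d\Gamma+\mathbb P(W>B)=1+o(1),\qquad \operatorname{Var}(\Sigma/M)=O(1/M).$$
Given the population, the pooled and shuffled emissions $(x,y)$ are Poisson$(\tau\Sigma)$ many i.i.d. draws from (3). Let $D^\circ$ be the first $n$ of them, or a fixed default if there are fewer.

Since $\tau\Sigma=2n\Sigma/M$, in populations 0 and 2 we can couple $D^\circ$ to equal an exact $n$-sample with probability $1-o(1)$. It follows that the law of $D^\circ$ in population 2 is within $o(1)$ of the law used to define $G_n$.

*Apply validity in population 2.* Let $\ell_i$ be the loss at unit $i$ of the procedure trained on $D^\circ$. Put $Z=\sum_iw_i\ell_i\le\Sigma$. Validity and the coupling give $\mathbb E[Z/\Sigma]\le\alpha+o(1)$, with $0/0=0$. Hence
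$$\mathbb E[Z/M]\le\mathbb E[Z/\Sigma]+\mathbb E|\Sigma/M-1|\le\alpha+o(1).$$
The silent light units form a Poisson process of intensity $Mw^{-1}\Gamma$, independent of $D^\circ$. They alone contribute $\Gamma G_n+o(1)$ to $\mathbb E[Z/M]$. All the error terms are uniform in $\Gamma$, so the claim follows.

Lemma 1 now gives $F_n$ of the form (1) with $F_n\ge G_n$ for $w\in[0,B]$ and $\mathbb E[e^{-\tau W}F_n;\,W\le B]\le\alpha+o(1)$. Since $F_n\ge0$ on that range and $e^{\tau B}\to1$,
$$\mathbb E[F_n;\,W\le B]\le\alpha+o(1).$$

**Step 3: extension to all weights.** The following lemma completes the proof. The essential point is that $B$ does not depend on $F$, because we have no uniform bound on the $F_n$.

**Lemma 2.** *For each $\eta>0$, all sufficiently large $B$ have the following property. Let $G(x,Q)\in[0,1]$. Suppose $F$ has the form (1), $F\ge G$ for $w\in[0,B]$, and $\mathbb E[F;\,W\le B]\le1$. Then some $F'$ of the same degree satisfies $F'\ge G$ for all $w\ge0$, and $\mathbb EF'\le\mathbb E[F;\,W\le B]+\eta$.*

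*Proof.* Put $d=k-1$.

Suppose first that $W$ takes only $s\le d/2$ values $u_1,\dots,u_s$. Take $B>\max u_i$, and add $K(1+w)^{d-2s}\prod_i(w-u_i)^2$ to $F$. This term is nonnegative and has price zero. For large $K$, it makes the sum at least one on $w\ge B$.

Otherwise, choose $B_0\ge1$ so that $(0,B_0)$ contains more than $d/2$ support points of $W$. Let $\psi\neq0$ be a polynomial of degree at most $d$ that is nonnegative on $[0,B_0]$. Its interior zeros have multiplicity at least two, so $\mathbb E[\psi(W);\,W\le B_0]>0$. By compactness, there is a constant $C$ such that the absolute values of the coefficients of every such $\psi$ sum to at most $C\,\mathbb E[\psi(W);\,W\le B_0]$.

For $B\ge B_0$, set
$$H(x,Q)=\mathbb E[F(x,W,Q);\,W\le B_0],\qquad F'=F+w^d\,\frac{CH+1}{B}.$$
Then $H\ge0$, and $\mathbb EH\le1$ by independence of $W$. Also $H$ is the $Q^{\otimes k}$-integral of a bounded function, so $F'$ has degree $k$.

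Clearly $F'\ge G$ if $w\le B$ or $d=0$. If $w\ge B$ and $d\ge1$, the coefficient bound gives
$$\frac{F(x,w,Q)}{w^d}\ge\frac{F(x,B,Q)}{B^d}-\frac{CH}{B}\ge-\frac{CH}B.$$
Thus $F'\ge w^d/B\ge1$. Finally,
$$\mathbb EF'-\mathbb E[F;\,W\le B]\le C\,\mathbb E[W^d;\,W>B]+(C+1)\,\mathbb E[W^d]/B,$$
which tends to zero as $B\to\infty$. ∎

## 5. The optimal procedure: proof of Theorem 2(c, d)

### Checking a certificate from data

For a sample of size $N\ge j$, let $U_j(h)$ be the average, over ordered $j$-tuples of distinct indices, of
$$1\{X_{i_1}=\dots=X_{i_j}\}\,h(X_{i_1},Y_{i_1},\dots,Y_{i_j}).$$
Its mean is $\int p(x)^{j-1}P_x^{\otimes j}h(x,\cdot)\,dP_X$. Put $s_j=\int p^{j-1}dP_X$ and $v_j=L^{j-1}s_j$.

**Lemma 3.** *Let $N\ge k$, $L>0$ and $1\le a\le\min(N,N^k/L^{k-1})$. For every $P$ and $j\le k$,*
$$\operatorname{Var}\big(L^{j-1}U_j(h)\big)\le\|h\|_\infty^2(k+1)^k\max(1,v_j)^2a^{-1/k}. \tag{6}$$
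*Let $F$ certify $\kappa$, with $|f_j|\le K$. For $0<\eta\le1$, set $T=\sum_{j\le k}L^{j-1}U_j(f_j+\eta)$. For every admissible $P$,*
$$\mathbb P\{T<\operatorname{risk}_P(\kappa)\}\le k^2(k+1)^k(K+1)^2\eta^{-2}a^{-1/k}. \tag{7}$$

*Proof.* Disjoint tuples are independent. The fraction of pairs of tuples sharing exactly $r\ge1$ indices is at most $\binom jr(j/N)^r$. Each such pair has covariance at most $\|h\|_\infty^2s_{2j-r}\le\|h\|_\infty^2s_j^{2-r/j}$. The variance in (6) is therefore at most
$$\|h\|_\infty^2\sum_{r=1}^j\binom jr j^r\,v_j^{2-r/j}\big(N^j/L^{j-1}\big)^{-r/j}.$$
Since $N^j/L^{j-1}\ge a$, this proves (6).

Put $v=\sum_{j\le k}v_j$, so $v\ge v_1=1$. By (2), $\mathbb ET\ge\operatorname{risk}_P(\kappa)+\eta v$. By (6), $\operatorname{Var}T\le k^2(k+1)^k(K+1)^2v^2a^{-1/k}$. Chebyshev's inequality gives (7), because the unknown $v$ cancels. ∎

### The procedure

Fix a countable list of certified rules $(\kappa_r,F_r)$. By padding it with the safe rule, arrange that the $r$th certificate has degree $k_r\le r$ and $|f_j|\le r$.

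Put $a_n=\sqrt{\log n}$. Let $R$ be the largest positive integer with $R^6(R+1)^{R+2}\le a_n^{1/R}$. Then $R\to\infty$. If there is no such integer, or if $R<1/\alpha$, use the safe action. Otherwise proceed as follows.

1. On the first half of the sample, set $L=1/U_2(1)$. If there are no ties, set $L=1$.
2. On the second half, of size $N$, compute the statistic $T_r$ of Lemma 3 with $\eta=1/R$, for each $r\le R$.
3. Accept $r$ if $\min(N,N^{k_r}/L^{k_r-1})\ge a_n$ and $T_r\le\alpha-1/R$.
4. Use the accepted rule with the smallest sample average of $\mathbb E_\xi\,c(\kappa_r(X_i))$. If none is accepted, use the safe action.

*Validity.* Condition on the first half. By (7), each rule with risk above $\alpha-1/R$ is accepted with probability at most $R^{-2}$. So the selected rule has risk at most $\alpha-1/R$, except with probability at most $1/R$. The overall expected loss is at most $\alpha$, for every $n$ and every admissible $P$.

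*Cost.* Consider a discrete design with $n^k/M^{k-1}\ge\log n$. Apply the law of large numbers to the population, and apply (6) with $M$ in place of $L$. For $j\le k$ and bounded $h$, this gives
$$M^{j-1}U_j(h)\to\mathbb E\big[W^{j-1}Q^{\otimes j}h(X,\cdot)\big]\quad\text{in probability}.$$
If $k\ge2$, it follows that $L/M\to1/\mathbb EW$. Certificates of degree one do not use $L$. Consequently, for fixed $r$ with $k_r\le k$, the first acceptance condition holds with probability tending to one, and
$$T_r\to\mathbb EF_r(X,W/\mathbb EW,Q).$$
If this limit is below $\alpha$, rule $r$ is accepted with probability tending to one.

By Hoeffding's inequality, the sample costs of all $R\le n$ rules are uniformly within $o_P(1)$ of their costs under $P$. For fixed $r$, the cost under $P$ converges to $\operatorname{cost}(\kappa_r)$. Hence the limit superior of the procedure's expected cost is at most
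$$\inf\{\operatorname{cost}(\kappa_r):\ k_r\le k,\ \mathbb EF_r(X,W/\mathbb EW,Q)<\alpha\}. \tag{8}$$
The same argument applies to a continuous design with $k=1$.

By continuity and scale invariance of $V_k$, we can choose the list to contain, for each $k$, a sequence making (8) equal to $V_k(\alpha)$. This proves (c).

### One list for all distributions

Now let the problem be regular. Let $\bar{\mathcal Q}$ be the projection of $\mathcal R$ to $\mathcal P(\mathcal Y)$, which is compact and contains $\mathcal Q$. Fix a countable dense subset of each $C(\mathcal X\times\mathcal Y^j)$.

List all $F$ of the form (1), of all degrees, that are built from these subsets and are nonnegative on $\mathcal X\times[0,\infty)\times\bar{\mathcal Q}$. For each, define
$$g_F(x,t)=1\wedge\inf\{F(x,w,Q):w\ge0,\ (Q,t)\in\mathcal R\},\qquad \kappa_F(x)=\{t:g_F(x,t)\le\xi\}.$$
The function $g_F$ is Borel, because the infimum over $w\le i$ is lower semicontinuous for each $i$. The rule $\kappa_F$ misses $t$ with probability $g_F(x,t)$, so $F$ certifies it. We show that for this list, (8) always equals $V_k(\alpha)$.

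Let $\kappa$ have a degree-$k$ certificate $F$ with price below $\alpha$, computed with $W/\mathbb EW$. Put $g(x,t)=\mathbb P\{t\notin\kappa(x)\}$. Since $F$ is total-variation continuous in $Q$,
$$F(x,w,Q)\ge g(x,t)\ge0\quad\text{whenever }(Q,t)\in\mathcal R.$$

By regularity of finite Borel measures, there are $\varepsilon>0$ and bounded lower semicontinuous $\bar f_j\ge f_j+\varepsilon$ whose price is still below $\alpha$. Choose $f_j^{(i)}\uparrow\bar f_j$ from the dense subsets. To do so, take increasing continuous approximants, subtract $2^{-i}$ from the $i$th, and approximate it within $2^{-i-2}$. The resulting functions $F^{(i)}$ have price below $\alpha$.

Suppose $F\ge u$, for a constant $u$, for all $w\ge0$ and all $(x,Q)$ in some compact set. The functions
$$\frac{F^{(i)}-u}{1+w+\dots+w^{k-1}}$$
extend continuously to $w\in[0,\infty]$. On that compact set they increase to a limit that is at least $\varepsilon$. By compactness, $F^{(i)}\ge u$ there for all $w$ once $i$ is large.

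Apply this first with $u=0$ on $\mathcal X\times\bar{\mathcal Q}$. It shows that $F^{(i)}$ is eventually on the list. Then apply it with $u=g(x,t)$ on $\{x\}\times\{Q:(Q,t)\in\mathcal R\}$. It shows that $g_{F^{(i)}}(x,t)\ge g(x,t)$ eventually, for each $(x,t)$. The reverse Fatou lemma gives
$$\limsup_i\operatorname{cost}(\kappa_{F^{(i)}})=\limsup_i\mathbb E\!\int\big(1-g_{F^{(i)}}(X,t)\big)\,\nu(dt)\le\operatorname{cost}(\kappa).$$
This proves (d). ∎

## 6. Quantiles: proof of Theorem 3

An interval rule satisfying (4) has the certificate
$$f(x,y)=\mathbb E_\xi\Big[1\{I(x)=\emptyset\}+\frac{1\{y<I(x)\}}q+\frac{1\{y>I(x)\}}{1-q}\Big].$$
Indeed, if a $q$-quantile of $Q$ lies below $I$, then $Q$ has mass at least $q$ below $I$. The upper side is symmetric. The price of $f$ is the left side of (4).

Conversely, let a set-valued rule miss $t$ with probability $g(x,t)$, and let $f$ be a degree-one certificate for it. Taking $Q=\delta_y$ shows $f\ge0$. At an arbitrarily small increase in price, we may take $f$ lower semicontinuous for the usual topology of $\mathcal Y$. This makes the following infima Borel. Suppressing $x$, put
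$$f_0=\inf_yf(y),\qquad f_-(t)=\inf_{y\le t}f(y)-f_0,\qquad f_+(t)=\inf_{y\ge t}f(y)-f_0.$$
The function $f_-$ is nonincreasing and $f_+$ is nondecreasing. At each $t$ at least one of them vanishes, and $f_0+f_-+f_+\le f$.

For $y_1\le t\le y_2$, the law $(1-\eta)(q\delta_{y_1}+(1-q)\delta_{y_2})+\eta\delta_t$ has unique $q$-quantile $t$. Apply the certificate to it, let $\eta\to0$, and minimize over $y_1,y_2$. This gives
$$g(t)\le h(t):=f_0+qf_-(t)+(1-q)f_+(t).$$

Let $I$ be empty if $\xi\le f_0$. Otherwise let $I$ be the closure of the nonempty interval
$$\{h\le\xi\}=\{qf_-\le\xi-f_0\}\cap\{(1-q)f_+\le\xi-f_0\}.$$
Its expected length is $\int(1-h)_+\le\int(1-g)$, so it costs no more than the original rule.

If $y<I$, then $f_0<\xi<f_0+qf_-(y)$. Hence $\mathbb P_\xi(y<I)\le qf_-(y)$. Similarly, $\mathbb P_\xi(y>I)\le(1-q)f_+(y)$. The left side of (4) is therefore at most $\mathbb E[f_0+f_-(Y)+f_+(Y)]\le Pf$.

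The infimum under (4) is finite and convex in $\alpha>0$, hence continuous. This proves the formula. The proof of Theorem 2(a) uses only this continuity and Theorem 1, so it also applies on $\mathbb R$.

*The Gaussian case.* Let $\varphi$ and $\bar\Phi$ be the standard normal density and upper tail, and let $z_*=z_{1-\alpha/4}$. A nonempty interval of length $2\sigma z$ contributes at least $4\bar\Phi(z)$ to (4). By convexity of $\bar\Phi$ on $[0,\infty)$,
$$4\bar\Phi(z)\ge\alpha-4\varphi(z_*)(z-z_*).$$
The empty set has $z=0$ and contributes $1$. It obeys the same linear lower bound, since $\alpha+4z_*\varphi(z_*)<0.88$ for $\alpha\le0.2$. Taking expectations and using (4) gives $\mathbb Ez\ge z_*$. ∎

## 7. The phase diagram: proof of Theorem 4

The case $k=1$ is trivial. Let $k\ge2$ and $m=\lfloor(k-1)/2\rfloor$.

*Lower bound.* Let $F$ be a degree-$k$ certificate of price at most $\alpha$. The polynomial $\psi(w)=\mathbb EF(X,w,Q)$ is nonnegative on $[0,\infty)$ and has degree at most $k-1$. By the classical representation of such polynomials [14], $\psi=\sigma_0+w\sigma_1$, where $\sigma_0,\sigma_1$ are sums of squares and $\deg\sigma_0\le2m$. Therefore
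$$\alpha\ge\mathbb E\psi(W)\ge\mathbb E\sigma_0(W)\ge\rho_m\sigma_0(0)=\rho_m\psi(0).$$
But $F(x,0,Q)$ is a degree-one certificate for the same rule, and its price is $\psi(0)$. Hence $V_k(\alpha)\ge V_1(\alpha/\rho_m)$.

*Upper bound.* Let a rule $C(x)$ have a degree-one certificate $f$ of price at most $\alpha/\rho_m$. If $\rho_m=0$, take $C=\emptyset$ and $f=1$. Choose $(h_i)$ dense in the unit ball of $C(\mathcal Y)$, and put
$$\Delta(x,Q)=\sum_i2^{-i}(Qh_i-P^0_xh_i)^2.$$
This is the $Q^{\otimes2}$-integral of a bounded function, and it vanishes exactly at $Q=P^0_x$. Enlarge $C(x)$ by the set
$$N_\eta(x)=\{t:\ (Q,t)\in\mathcal R\text{ for some }Q\text{ with }\Delta(x,Q)\le\eta\}.$$
By compactness, this is a closed condition on $(P_x^0,t)$, and $N_\eta(x)$ decreases to $\{t:(P_x^0,t)\in\mathcal R\}$ as $\eta\downarrow0$. So the added cost tends to zero.

Let $\phi$ attain $\rho_m$. Given $\varepsilon\in(0,1)$, choose $w_0>0$ with $\phi^2\ge1-\varepsilon$ on $[0,w_0]$. The function
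$$F(x,w,Q)=\phi(w)^2\,Qf(x,\cdot)+\varepsilon+\frac{w\,\Delta(x,Q)}{w_0\eta}$$
has degree at most $k$. It certifies the enlarged rule, as three cases show:

- If $\Delta\le\eta$, the enlarged rule has zero loss, and $F\ge0$.
- If $\Delta>\eta$ and $w\ge w_0$, then $F\ge1$.
- If $w<w_0$, then $F\ge(1-\varepsilon)G_C+\varepsilon\ge G_C$.

Its price is $\rho_mP^0f+\varepsilon\le\alpha+\varepsilon$. Letting $\eta,\varepsilon\to0$ gives $V_k(\alpha)\le V_1(\alpha/\rho_m)$.

For the statement about $\gamma$, apply Theorem 2(b) with $k=2m+2$ and Theorem 2(d) with $k=2m+1$. ∎

*The examples.* For the mean or the median, taking $Q=\delta_y$ shows that a rule with a degree-one certificate of price $a$ contains $Y$ with probability at least $1-a$. Since $P^0\ll P_X^0\otimes\text{Leb}$, it follows that $V_1(a)>0$ for $a<1$. Convexity and $V_1(1)=0$ then make $V_1$ strictly decreasing on $(0,1]$. This gives the stated thresholds and jumps once $\rho_m$ is known.

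- For equal weights, take $\phi(w)=1-w$.
- For exponential weights, $W$ has density $we^{-w}$. Its orthonormal Laguerre polynomials satisfy $p_i(0)^2=i+1$. So $1/\rho_m=\sum_{i=0}^mp_i(0)^2=(m+1)(m+2)/2$.
- For lognormal weights, rescale so that $\mathbb EW^i=z^{i^2/2}$, where $z=e^{s^2}$. The Schur complement and Vandermonde formulas give
$$\rho_m=\frac{\det(\mathbb EW^{i+j})_{i,j=0}^m}{\det(\mathbb EW^{i+j})_{i,j=1}^m}=\frac{\det(z^{ij})_{i,j=0}^m}{\det(z^{ij})_{i,j=1}^m}=\prod_{j=1}^m(1-z^{-j}).$$

## 8. Scope

Validity, Theorem 1 and the lower bounds for continuous designs hold at every sample size. Attainment is asymptotic: the procedure of Section 5 shows that the optimum can be reached, but it is not a practical algorithm. For discrete designs, the cost analysis assumes weights independent of $(x,Q)$ with finite moments; validity needs neither assumption. In a critical window $M\asymp n^{1+1/k}$, Theorem 2 only places the optimum between $V_{k+1}(\alpha)$ and $V_k(\alpha)$.
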